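# The optimal tradeoff between list size and gap to capacity for polar subcodes

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic frozen bits, CRCs and convolutional precoding are all meant to bring list-decoded polar codes close to the finite-length limit. We determine how far such designs can go. For every binary memoryless symmetric channel, every large length $N$ and every list size $L$, we find the smallest achievable gap to capacity up to a polylogarithmic factor. The converse holds for all binary codes and all causal pruning rules. It is matched by PAC codes under ordinary successive cancellation list decoding.

If polar codes have scaling exponent $\mu$, then list size $2^{N^\alpha}$, $0\le\alpha\le 1/2$, gives the optimal exponent $\mu_\alpha$ with $1/\mu_\alpha=\alpha+(1-2\alpha)/\mu$. In particular, polynomial lists never improve the exponent. This answers questions of Mondelli, Hassani and Urbanke and of Hassani, Alishahi and Urbanke. The normal approximation is attainable if and only if $\log L/\sqrt N\to\infty$. We also determine, up to subpolynomial factors, the best error exponent and the largest minimum distance compatible with list decoding.

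## 1. Introduction

Polar codes [1] became practical through successive cancellation list (SCL) decoding [2], combined with a CRC, dynamic frozen bits [3], or a convolutional precoder (PAC codes [4]). At short lengths these codes come close to the normal approximation. Designing them is an active subject; recent examples are You et al. [5] and Kann et al. [6]. We ask what the best design can achieve with a given list size.

At fixed error probability $\varepsilon$, optimal codes have gap to capacity about $\sqrt{V/N}\,Q^{-1}(\varepsilon)$, where $V$ is the channel dispersion and $Q$ is the Gaussian tail function [7]. Polar codes under successive cancellation (SC) decoding have gap about $N^{-1/\mu}$. The known bounds are $3.579\le\mu\le4.63$ [8, 9], the lower one under a union-bound design criterion. Numerically, $\mu\approx3.627$ on the erasure channel. Large kernels bring the exponent close to 2 [10]. Here we keep Arıkan's kernel.

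The best previous results on list decoding are as follows.

- Mondelli, Hassani and Urbanke [11] showed that a *fixed* list size does not change the scaling exponent of *MAP* decoding. They proved the same for SC decoding on the erasure channel with a fixed number of genie queries. They left the exponent of SCL decoding open. Hassani, Alishahi and Urbanke [8] asked how it depends on the list size.
- Coşkun and Pfister [12] related the list size needed by a given code to a conditional entropy and proved concentration results.
- Ivanov and Urbanke [13] proved exponential lower bounds on the list size for highly symmetric codes, such as Reed–Muller codes.
- Moradi [14] bounded the mean effort of sequential decoding in terms of cutoff rates. Bacinoglu [15] gave an achievability bound for random tree codes with limited search.

To my knowledge, no earlier result excluded that well-chosen dynamic frozen bits reach exponent 2 with a polynomial list. Nor was the list size needed for the normal approximation known.

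## 2. Model and results

Logarithms are binary. Let $N=2^n$ and $G=G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}$, so $G^{-1}=G$. Fix a binary memoryless symmetric channel $W$ with capacity $1-H\in(0,1)$ and dispersion $V$. Unless called absolute, positive constants $c,C$ may depend on $W$ and on the fixed error probability or rate. They never depend on $N$ or $L$.

**Codes.** A code is any nonempty set $\mathcal U\subseteq\mathbb F_2^N$, linear or not. The sender picks $U\in\mathcal U$ uniformly and transmits $UG$. The *back-off* is
$$\Delta=N(1-H)-\log|\mathcal U|,$$
so the gap to capacity is $\Delta/N$.

Linear sets $\mathcal U$ are the polar subcodes. Their frozen positions are those $i$ at which $U_i$ is determined by $U^{i-1}=(U_1,\dots,U_{i-1})$. Identify vectors with polynomials modulo $x^N$. A *PAC code* with frozen set $F$ is then $\{v(x)c(x):v_F=0\}$ for a polynomial $c$ with $c(0)=1$.

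**Decoders.** We use the standard representation of $W$ as a mixture of binary symmetric channels [16]. On input $X$ the output is $(X\oplus E,\Theta)$, where $\Theta\in[0,\frac12]$ and $\mathbb P(E=1\mid\Theta)=\Theta$. After $N$ uses, the receiver equivalently observes the vector $\Theta$ and
$$Y=U\oplus\xi,\qquad \xi=EG.$$
For $z\in\mathbb F_2^i$ put $\pi(z)=\mathbb P(\xi^i=z\mid\Theta)$. The SCL metric of a prefix $v\in\mathbb F_2^i$ is $\pi(Y^i\oplus v)$. SCL extends its prefixes in all ways allowed by $\mathcal U$, keeps the $L$ best, and finally outputs the best one.

**Definition.** A *causal decoder of width $L$* produces lists $\mathcal L_i\subseteq\mathbb F_2^i$ with $|\mathcal L_i|\le L$ for $i<N$ and $|\mathcal L_N|\le1$. Each $\mathcal L_i$ is a function of $(\Theta,Y^i)$ and independent randomness. The decoder succeeds if $U^i\in\mathcal L_i$ for all $i$.

This covers SCL with exact or min-sum metrics and any final selection rule, including a CRC. It also covers stack decoding stopped after $L$ extractions. Indeed, nodes deeper than $i$ do not affect the order in which nodes of depth $i$ are extracted, so we may let $\mathcal L_i$ be the first $L$ nodes in that order. The same property underlies the classical lower bounds for sequential decoding [17].

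For a fixed error probability $\varepsilon$, define three minimum back-offs:

- $\Delta^*(N,L)$, over all codes and all causal decoders of width $L$;
- $\Delta_{\rm PAC}(N,L)$, over PAC codes under SCL with list size at most $L$;
- $\Delta_{\rm SC}(N)$, over ordinary polar codes under SC.

Let $W^s$, $s\in\{0,1\}^j$, be the synthetic channels after $j$ polarization steps, with dispersions $V_s$. Put
$$\Gamma_j=2^{-j/2}\sum_{s\in\{0,1\}^j}\sqrt{V_s},\qquad B=\log(2L),\qquad k=\max\Big\{0,\Big\lfloor\log\frac N{B^2}\Big\rfloor\Big\}.$$

**Theorem 1 (the tradeoff).** Fix $\varepsilon\in(0,\frac12)$. For all large $N$ and all $L\ge1$,
$$c\sqrt N\,\Gamma_k\ \le\ \Delta^*(N,L)\ \le\ \Delta_{\rm PAC}(N,L)\ \le\ C(k+1)^4\sqrt N\,\Gamma_k .$$
For $\varepsilon\in[\frac12,1)$ the same holds with lower bound $\sqrt N(c\Gamma_k-C)$.

Informally, the best use of a list of size $L$ makes the last $2\log\log L$ polarization steps as efficient as a random code. The loss in the earlier steps cannot be recovered.

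**Corollary 2 (scaling exponent).** Fix $\varepsilon\in(0,\frac12)$ and let $N$ be large.

1. $\Delta^*(N,L)\ge c\,\Delta_{\rm SC}(N)/(n^2B)$. Thus lists of size $2^{N^{o(1)}}$ do not improve the scaling exponent, whatever the code.
2. $\Delta^*(N,L)\ge c\,N^{0.72}B^{-0.44}$.
3. Suppose $\Delta_{\rm SC}(N)=N^{1-1/\mu+o(1)}$ and $B=N^{\alpha+o(1)}$, with $0\le\alpha\le\frac12$. Then $\Delta^*$ and $\Delta_{\rm PAC}$ both equal $N^{1-1/\mu_\alpha+o(1)}$, where
$$\frac1{\mu_\alpha}=\alpha+\frac{1-2\alpha}{\mu}.$$

**Theorem 3 (threshold for the normal approximation).** Fix $\varepsilon\in(0,1)$.

1. If $\log L/\sqrt N\to\infty$, then $\Delta^*$ and $\Delta_{\rm PAC}$ both equal $\sqrt{NV}\,Q^{-1}(\varepsilon)+o(\sqrt N)$.
2. For every $w<\infty$ there is $\gamma>0$ such that, for large $N$ and $\log L\le w\sqrt N$,
$$\Delta^*(N,L)\ge\sqrt{NV}\,Q^{-1}(\varepsilon)+\gamma\sqrt N.$$

The last two results concern the goals pursued in [3, 5], namely small error probability and large minimum distance.

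**Theorem 4 (error exponent).** Fix $0<R<1-H$. Let $\varepsilon^*$ be the least error probability of a code of rate at least $R$ under a causal decoder of width $L$. Uniformly for $1\le B\le N$,
$$\log(1/\varepsilon^*)=\sqrt{NB}\cdot N^{o(1)}.$$

So with a polynomial list, even a code of linear distance cannot improve the exponent $\frac12$ of ordinary polar codes [18].

**Theorem 5 (minimum distance).** Fix $\varepsilon\in(0,\frac12)$. Let $N$ be large and $\log L\le\sqrt N$. Let $\Delta$ lie between twice the upper bound of Theorem 1 and $N(1-H)/2$. Consider polar subcodes with back-off at most $\Delta$ and error probability at most $\varepsilon$ under SCL with list size at most $L$. Their largest minimum distance lies between $\Delta/(2n)$ and $Cn\Delta$.

**Idea of the proofs.** Along the decoding order, noise adds uncertainty and frozen bits remove it. The mean of this balance was studied in [12]. Our results come from its fluctuations. The list is a buffer holding $\log L$ bits of uncertainty. On an unpolarized block of length $m$, the incoming uncertainty fluctuates by about $\sqrt m$. If $\sqrt m\gg\log L$, the code must spend about $\sqrt m$ spare frozen bits on that block, and unused ones cannot be saved for later. Shorter blocks fit in the buffer.

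## 3. Preliminaries

Consider a bit $E$ with arbitrary side information $\Theta$. Put
$$h=-\log\mathbb P(E\mid\Theta),\qquad q=\min_e\mathbb P(E=e\mid\Theta).$$
Its entropy, dispersion and Bhattacharyya parameter are $H=\mathbb Eh$, $V=\operatorname{Var}h$ and $Z=\mathbb E\,2\sqrt{q(1-q)}$. Since $h\ge0$ and $\mathbb E2^h\le2$, each moment of $h$ is bounded by an absolute constant.

Two independent copies give the noise descriptions of the two synthetic channels:
$$W^0:\ (E'\oplus E'';\ \Theta',\Theta''),\qquad W^1:\ (E'';\ \Theta',\Theta'',E'\oplus E'').$$
The chain rule gives $h^0+h^1=h'+h''$. We use the standard relations [1, 8, 16]
$$Z^2\le H\le Z,\qquad Z(W^1)=Z^2,\qquad Z\sqrt{2-Z^2}\le Z(W^0)\le2Z,\tag{1}$$
and Arıkan's varentropy inequality $V(W^0)+V(W^1)\le2V$ [19]. A subscript $s$ denotes a parameter of $W^s$.

For an integer interval $J=(a,b]$ define
$$S(J)=S(a,b]=\log\frac{\pi(\xi^a)}{\pi(\xi^b)}.$$
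This quantity is nonnegative, additive over adjacent intervals, and independent of $U$. Also $\mathbb E2^{S(J)}\le2^{|J|}$.

Split $(0,N]$ into $2^j$ consecutive intervals $J_s$ of length $2^{n-j}$, indexed lexicographically by $s\in\{0,1\}^j$. These are the *blocks of depth $j$*.

**Lemma 6.** $S(J_s)$ is a sum of $|J_s|$ independent copies of the variable $h$ of $W^s$. The pair $(S(J_0),S(J_1))$ is a sum of $N/2$ independent copies of $(h^0,h^1)$.

*Proof.* Since $G$ is invertible, $S(0,N]=-\log\mathbb P(E\mid\Theta)$, which is a sum over coordinates. Split $E$ into halves $(E',E'')$. Then
$$\xi=\big((E'\oplus E'')G_{N/2},\ E''G_{N/2}\big),$$
and conditioning on the first half of $\xi$ is the same as conditioning on $E'\oplus E''$. So the two halves are the same construction at length $N/2$ for $W^0$ and $W^1$. Apply induction. ∎

Put $\tau=\min\{Z,1-Z^2\}$. Call a channel, or its block, *unpolarized* if $\tau\ge2^{-16}$. Let $M_j$ be the number of unpolarized blocks of depth $j$. There are absolute constants $C,v_0>0$ such that
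$$V\le C\tau\ \text{ for every channel},\qquad V\ge v_0\ \text{ for unpolarized channels}.\tag{2}$$
The first bound follows from
$$V\le\mathbb Eh^2\le C\,\mathbb E\sqrt q\le CZ,\qquad V\le\mathbb E(h-1)^2\le C\,\mathbb E(1-2q)^2\le C(1-Z^2).$$
For the second, $V$ and $\tau$ are continuous on the weakly compact set of laws of $q$ on $[0,\frac12]$. Moreover, $V=0$ forces $q\equiv0$ or $q\equiv\frac12$, and hence $\tau=0$. This also shows that $\Gamma_0=\sqrt{V(W)}>0$.

The next lemma compares several measures of the speed of polarization. It uses a potential function, in the spirit of [8].

**Lemma 7.** For all $j\ge0$ and $t\ge0$:

1. $\Gamma_j\le\Gamma_{j+1}\le\sqrt2\,\Gamma_j$.
2. $\Gamma_j\le C\big(1+\max_{i\le j}2^{-i/2}M_i\big)$.
3. At most $Ct^22^{j/2}\Gamma_j$ strings $s\in\{0,1\}^j$ have $\tau_s>2^{-t}$.

*Proof.* Apply the triangle inequality for standard deviations to $h^0+h^1=h'+h''$, and then use the varentropy inequality. This gives
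$$\sqrt{2V}\le\sqrt{V(W^0)}+\sqrt{V(W^1)}\le2\sqrt V,$$
which proves part 1.

Let $\psi=(\log(1/\tau))^{-2}$, with $\psi=0$ if $\tau=0$. Since $\tau\le(\sqrt5-1)/2$, we always have $\psi\le3$. By (1), one child of a channel has parameter at most $\tau^2$ and the other has parameter at most $2\tau$. So if $\tau<2^{-16}$,
$$\psi(W^0)+\psi(W^1)\le\Big(\tfrac14+\big(\tfrac{16}{15}\big)^2\Big)\psi(W)\le1.4\,\psi(W).$$
Therefore $\Psi_j=2^{-j/2}\sum_{|s|=j}\psi_s$ satisfies
$$\Psi_{j+1}\le\frac{1.4}{\sqrt2}\Psi_j+6\cdot2^{-j/2}M_j.$$
As $1.4<\sqrt2$, we obtain $\Psi_j\le C(1+\max_{i\le j}2^{-i/2}M_i)$.

By (2), $\sqrt{V_s}\le C\sqrt{\tau_s}\le C'\psi_s$, which gives part 2. By (2) and part 1, $2^{-i/2}M_i\le C\Gamma_j$ for $i\le j$, and $1\le C\Gamma_j$. Hence $\Psi_j\le C\Gamma_j$. Each string counted in part 3 has $t^2\psi_s>1$, so part 3 follows. ∎

## 4. The converse

Fix a code and a causal decoder. Let $A$ be the event of success and $p=\mathbb P(A)$. Put $L_b=L$ for $b<N$ and $L_N=1$.

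Write $\nu(v)=\mathbb P(U^i=v)$ for $v\in\mathbb F_2^i$. The *redundancy spent on* $(a,b]$ is
$$r(a,b]=b-a+\log\frac{\nu(U^b)}{\nu(U^a)}.$$
For a linear code this is the number of frozen positions in the interval. In general it is additive and depends only on $U$, and $r(0,N]=NH+\Delta$.

The following is a conditional list version of the Verdú–Han converse [20].

**Lemma 8.** For every interval $J=(a,b]$,
$$\mathbb E\big[\mathbf 1_A\,2^{S(J)-r(J)}\big]\le L_b.$$

*Proof.* Condition on $\Theta$ and on the decoder's randomness. Bound $\mathbf 1_A$ by $\mathbf 1\{U^b\in\mathcal L_b\}$. The outcome $(U^b,Y^b)=(u,y)$ has probability $\nu(u)\pi(y\oplus u)$. On this outcome,
$$2^{S(J)-r(J)}=2^{a-b}\,\frac{\nu(u^a)\,\pi(y^a\oplus u^a)}{\nu(u)\,\pi(y\oplus u)}.$$
The expectation is therefore at most
$$2^{a-b}\sum_{y\in\mathbb F_2^b}\ \sum_{u\in\mathcal L_b(y)}\nu(u^a)\pi(y^a\oplus u^a)\ \le\ 2^{a-b}\sum_{y\in\mathbb F_2^b}L_b\,\mathbb P(Y^a=y^a\mid\Theta)=L_b.\qquad∎$$

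By Markov's inequality,
$$\mathbb P\big(A\cap\{S(J)>r(J)+\log L_b+n\}\big)\le1/N.\tag{3}$$
Take $J=(0,N]$ and apply the central limit theorem. This recovers the usual converse, uniformly in $L$:
$$\Delta^*\ge\sqrt{NV}\,Q^{-1}(\varepsilon)-o(\sqrt N).\tag{4}$$

The main step is to add up the losses of many blocks. It requires no independence between blocks.

**Proposition 9.** We always have $p\Delta\ge-\sqrt{NV}-2$. There are absolute constants $c_1,C_1>0$ such that, if $m=2^{n-j}$ and $p^2\sqrt m\ge C_1B$, then
$$p\Delta\ \ge\ c_1p^2\sqrt m\,M_j-\sqrt{NV}-2.$$

*Proof.* For $J=(a,b]$ define the slack $D_J=r(J)+\log L_b-S(J)$. Since $|x|\le x+2\cdot2^{-x}$ for all real $x$, Lemma 8 gives
$$\mathbb E[\mathbf 1_A|D_J|]\le\mathbb E[\mathbf 1_AD_J]+2.$$
For a partition of $(0,N]$ into $\ell$ intervals, the slacks sum to
$$\Delta+(\ell-1)\log L+NH-S(0,N].$$
Also $\mathbb E|S(0,N]-NH|\le\sqrt{NV}$ and $\log L+2\le2B$. Hence
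$$\sum_J\mathbb E[\mathbf 1_A|D_J|]\le p\Delta+\sqrt{NV}+2+2(\ell-1)B.\tag{5}$$
The case $\ell=1$ proves the first claim.

Now use the partition into the $M_j$ unpolarized blocks of depth $j$ and the maximal intervals remaining. Then $\ell-1\le2M_j$.

Let $J$ be one of the unpolarized blocks. The variable $S(J)$ is independent of $r(J)$. By Lemma 6, (2) and the Berry–Esseen theorem, there is an absolute constant $C_0$ with
$$\mathbb P(|D_J|\le x)\le C_0(x+1)/\sqrt m\qquad(x\ge0).$$
Take $C_1=64C_0$ and $x=p\sqrt m/(4C_0)$. Then $x\ge1$, so this probability is at most $p/2$. Consequently
$$\mathbb E[\mathbf 1_A|D_J|]\ge\frac{xp}2=\frac{p^2\sqrt m}{8C_0}\ge\frac{p^2\sqrt m}{16C_0}+4B.$$
Sum over the unpolarized blocks and substitute in (5). ∎

**Proof of the lower bound in Theorem 1.** Here $p\ge1-\varepsilon$. Choose a large constant integer $k_0\ge1$.

Suppose $k\ge k_0$. Every $j\le k-k_0$ has $2^{n-j}\ge2^{k_0}B^2$, so Proposition 9 applies and gives
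$$\Delta\ge\sqrt N\Big(c\max_{j\le k-k_0}2^{-j/2}M_j-C\Big).$$
By parts 1 and 2 of Lemma 7, $\Delta\ge\sqrt N(c\Gamma_k-C)$. If $k<k_0$, then $\Gamma_k$ is bounded, and the same inequality follows from the first claim of Proposition 9.

For $\varepsilon<\frac12$, (4) also gives $\Delta\ge c\sqrt N$. A suitable convex combination of the two bounds removes the term $-C$. ∎

## 5. Achievability

### 5.1 Ordinary polar codes

At depth $n$, freeze exactly the positions with $Z_s>\varepsilon/N$. The Bhattacharyya parameters of the other positions sum to at most $\varepsilon$, and this sum bounds the SC error probability [1].

The back-off is at most $\sum_{s\text{ frozen}}(1-H_s)$. A frozen position has either $\tau_s>\varepsilon/N$ or $1-H_s\le1-Z_s^2\le\varepsilon/N$. By part 3 of Lemma 7, this code has
$$\Delta\le C(n+1)^2\sqrt N\,\Gamma_n.\tag{6}$$

### 5.2 A sufficient condition for SCL to succeed

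For a frozen set $F$, write $f(J)=|F\cap J|$. Let $\mathcal G$ be the event that both of the following hold:

- **(G1)** $S(a,b]-f(a,b]\le\log L-3n$ for all $0\le a<b\le N$.
- **(G2)** $S(a,N]-f(a,N]\le-2n$ for all $0\le a<N$ with $a+1\notin F$.

The next lemma is a random-coding union bound [7], applied at every decoding stage.

**Lemma 10.** Some PAC code with frozen set $F$ has error probability at most $\mathbb P(\mathcal G^c)+2/N$ under SCL with list size $L$. The same bound holds for all of its linear subcodes.

*Proof.* Call a nonzero $d\in\mathbb F_2^b$ a *rival at stage $b$* if it is a prefix of a word of $\mathcal U$ and $\pi(\xi^b\oplus d)\ge\pi(\xi^b)$. By linearity, SCL is correct if every stage has fewer than $L$ rivals and stage $N$ has none. Passing to a subcode only removes rivals.

Choose $c(x)$ uniformly subject to $c(0)=1$. Then $g=c^{-1}\bmod x^N$ has the same distribution. A word $d$ is a prefix of a word of $\mathcal U$ exactly when $dg$ vanishes on $F\cap(0,b]$.

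Suppose the first nonzero coordinate of $d$ is $a+1$. Coordinate $a+1$ of $dg$ equals 1. For $t\ge1$, coordinate $a+1+t$ equals $g_t$ plus a function of $g_1,\dots,g_{t-1}$. So $d$ is a prefix with probability 0 if $a+1\in F$, and with probability $2^{-f(a,b]}$ otherwise.

The extensions of $\xi^a$ to length $b$ have total mass $\pi(\xi^a)$. At most $2^{S(a,b]}$ of them can have mass at least $\pi(\xi^b)$. Given the noise, the expected number of rivals at stage $b$ is therefore at most
$$\sum_{a<b,\ a+1\notin F}2^{S(a,b]-f(a,b]}.$$
On $\mathcal G$ this is at most $L/N^2$ for every $b$, and at most $1/N$ for $b=N$. Apply Markov's inequality and a union bound. Then fix a polynomial $c$ that does at least as well as the average. ∎

### 5.3 Fluctuations

Fix a depth $\kappa\le n$. Call a block $J_s$ of depth $\kappa$ *active* if $\tau_s>4^{-\kappa}$, and *inactive* otherwise. Write $\bar S(J)=S(J)-\mathbb ES(J)$.

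**Lemma 11.** For each $\eta>0$ there is $C_2=C_2(\eta)\ge2$ with the following property. Put $\lambda=C_2(\kappa+1)2^{(n-\kappa)/2}$. With probability at least $1-\eta$:

1. $|\bar S(J)|\le\lambda$ for every interval $J$ contained in a block of depth $\kappa$;
2. the sum of $|\bar S(J_s)|$ over the inactive blocks is at most $\lambda$.

*Proof.* By Lemma 6 and Bernstein's inequality for subexponential variables, a block $J$ of any depth satisfies
$$\mathbb P\big(|\bar S(J)|>t\sqrt{|J|}\big)\le2e^{-ct}\qquad(t\ge1),$$
with $c$ absolute. Take $t=C(j+1)$ at depth $j$, with $C$ large. A union bound shows that, with probability at least $1-\eta/2$, every block of every depth $j$ has $|\bar S|\le C(j+1)2^{(n-j)/2}$.

An interval inside a block of depth $\kappa$ is a disjoint union of blocks, with at most two of each depth $j\ge\kappa$. Summing over $j$ gives part 1.

By (2), the sum in part 2 has mean at most $2^\kappa\sqrt{C2^{n-\kappa}4^{-\kappa}}=\sqrt{C2^{n-\kappa}}$. Markov's inequality completes the proof. ∎

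### 5.4 Proof of the upper bound in Theorem 1

Take $\eta=\varepsilon/2$ and
$$\kappa=k+\lceil2\log(k+1)\rceil+\kappa_0,$$
where $\kappa_0$ is a large constant integer. Then
$$\kappa+1\le(\kappa_0+4)(k+1),\qquad \Gamma_\kappa\le C(k+1)\Gamma_k.$$
It therefore suffices to achieve back-off $C(\kappa+1)^3\sqrt N\,\Gamma_\kappa$.

If $\kappa>n$, the code in (6) does so with list size 1. So assume $\kappa\le n$. The definition of $k$ gives $2^{(n-k)/2}<\sqrt2B$. Hence $\lambda\le B/9$ when $\kappa_0$ is large. Also $n+1\le(\kappa+1)(n-\kappa+1)\le\lambda$.

**The frozen set.** We request frozen bits at the rate of the entropy, plus $\lambda$ for each active block:
$$\varphi(t)=\mathbb ES(0,t]+\lambda\cdot\#\{\text{active blocks contained in }(0,t]\}.$$
We serve the requests as soon as possible. Put $f_1(0)=0$ and
$$f_1(t)=\min\{f_1(t-1)+1,\ \lceil\varphi(t)\rceil\}.$$
Since $\varphi$ is nondecreasing, $f_1$ has increments in $\{0,1\}$. It is thus the counting function of a set $F_1$.

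Put $\Lambda=3\lambda+3n+1$. Obtain $F$ by adding to $F_1$ the last $\lceil\Lambda+2n\rceil$ positions outside $F_1$, or all of them if there are fewer.

**Error probability.** Assume the event of Lemma 11. Assume also that
$$S(u,b]\le b-u+3n\qquad\text{for all }u\le b.\tag{7}$$
Since $\mathbb E2^{S(u,b]}\le2^{b-u}$, (7) fails with probability at most $1/N$.

Fix $a<b$. Let $u$ be the last point of $[a,b]$ with $f_1(u)=\lceil\varphi(u)\rceil$, or let $u=a$ if there is none. All positions in $(u,b]$ lie in $F_1$. In both cases,
$$f_1(b)-f_1(a)\ge\varphi(u)-\varphi(a)-1+(b-u).$$

The interval $(a,u]$ consists of whole blocks of depth $\kappa$ and at most two partial blocks. The deviation on each whole active block is covered by its request $\lambda$. The partial blocks contribute at most $2\lambda$, and the inactive blocks contribute at most $\lambda$ in total. Hence
$$S(a,u]\le\varphi(u)-\varphi(a)+3\lambda.$$
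Together with (7), this gives
$$S(a,b]-|F_1\cap(a,b]|\le\Lambda.\tag{8}$$

Since $\Lambda+3n\le9\lambda-1\le\log L$, (G1) holds. If $a+1\notin F$, then $(a,N]$ contains all $\lceil\Lambda+2n\rceil$ added positions, so (8) gives (G2). By Lemma 10, the error probability is at most $\varepsilon/2+3/N\le\varepsilon$ for large $N$.

**Back-off.** By part 3 of Lemma 7, at most $C\kappa^22^{\kappa/2}\Gamma_\kappa$ blocks are active. Thus
$$\Delta=|F|-NH\le C\lambda\big(1+\kappa^22^{\kappa/2}\Gamma_\kappa\big)\le C(\kappa+1)^3\sqrt N\,\Gamma_\kappa.$$
This completes the proof of Theorem 1. ∎

## 6. The scaling exponent and the normal approximation

**Proof of Corollary 2.** Lemma 7 gives $\Gamma_n\le2^{(n-k)/2}\Gamma_k\le\sqrt2B\,\Gamma_k$. Part 1 follows from (6) and Theorem 1.

For part 2 we use the lower bound of [8]. It provides $\varepsilon_0,c>0$ such that a polar code has back-off at least $cN^{1-1/3.579}$ whenever the Bhattacharyya parameters of its information positions sum to at most $\varepsilon_0$. Apply it to the code of Section 5.1 with length $2^j$ and parameter $\varepsilon_0$. By (6),
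$$\Gamma_j\ge c\,(j+1)^{-2}\,2^{j(1/2-1/3.579)}\ge c'\,2^{0.22j}.$$
Now use Theorem 1 and $2^k>N/(2B^2)$.

For part 3, Theorem 1 with $L=1$ and (6) give
$$c\,2^{j/2}\Gamma_j\le\Delta_{\rm SC}(2^j)\le C(j+1)^22^{j/2}\Gamma_j$$
for large $j$. So $\Gamma_j=2^{j(1/2-1/\mu)+o(j)}$. Substitute $k=(1-2\alpha)n+o(n)$ in Theorem 1. ∎

**Proof of Theorem 3, part 1.** The lower bound is (4). For the upper bound, fix $\delta>\sqrt V\,Q^{-1}(\varepsilon)$ and then $\eta>0$ with $Q(\delta/\sqrt V)+\eta<\varepsilon$.

Let $F_0$ be the set with counting function $\lceil\mathbb ES(0,t]\rceil$. By Lemma 11 with $\kappa=0$, with probability at least $1-\eta$,
$$S(J)-|F_0\cap J|\le C_2\sqrt N+1\qquad\text{for all intervals }J.\tag{9}$$

Put $T=\lfloor\min\{\frac12\log L,\ n\sqrt N\}\rfloor$. Then $T/\sqrt N\to\infty$ and $T=o(N)$. Form $F$ by deleting the first $T$ elements of $F_0$ and adding the last $T+\lceil\delta\sqrt N\rceil$ positions outside $F_0$. The back-off is $\delta\sqrt N+O(1)$. Since $H(W^0)>0$ and $H(W^1)<1$, for large $N$ the deleted positions lie in the first half and the added positions lie in the second half.

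Assume (9). Then (G1) holds, because $C_2\sqrt N+1+T\le\log L-3n$ for large $N$.

For (G2), let $a_0$ be the last deleted position, and let $a+1\notin F$.

- If $a\ge a_0$, then $(a,N]$ contains every added position and no deleted one. So $S(a,N]-f(a,N]\le C_2\sqrt N+1-T-\delta\sqrt N\le-2n$.
- If $a<a_0$, then $f(a,N]=|F|$ and $S(a,N]\le S(0,N]$. So it suffices that $S(0,N]\le|F|-2n$.

By the central limit theorem, the last condition fails with probability $Q(\delta/\sqrt V)+o(1)$. Lemma 10 now gives error probability below $\varepsilon$. Finally let $\delta$ decrease to $\sqrt V\,Q^{-1}(\varepsilon)$. ∎

**Proof of Theorem 3, part 2.** By Lemma 6, $(\bar S(J_0),\bar S(J_1))/\sqrt N$ converges in law to a centered Gaussian vector $(X_0,X_1)$ with $\operatorname{Var}(X_0+X_1)=V$.

We first show that this vector is nondegenerate. Otherwise, since $V>0$, the variable $h^0$ would be an affine function of $h'+h''$. There are two cases.

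- Suppose $\mathbb P(0<\Theta<\frac12)>0$. Condition on two such values $\Theta',\Theta''$. All four values of $(E',E'')$ have positive probability. Sum over them with signs $(-1)^{E'+E''}$. An affine function of $h'+h''$ gives zero. But $h^0$ gives $2\log\frac\theta{1-\theta}\ne0$, where $\theta=\Theta'(1-\Theta'')+\Theta''(1-\Theta')\in(0,\frac12)$.
- Otherwise $W$ is an erasure channel. Then $h',h''$ are nonconstant bits and $h^0=\max\{h',h''\}$, which is not affine in their sum.

Now put $\delta=\sqrt V\,Q^{-1}(\varepsilon)$. If the claim fails, there is a sequence of codes with $N\to\infty$, $\log L\le w\sqrt N$, error at most $\varepsilon$, and $\Delta\le(\delta+o(1))\sqrt N$. By (3), with probability at least $1-\varepsilon-3/N$,
$$S(J_0)\le r(J_0)+\log L+n,\qquad S(J_1)\le r(J_1)+n,\qquad S(0,N]\le NH+\Delta+n.$$
The noise is independent of $U$, so we may fix one message for which this probability bound holds. For that message write $r(J_0)=\mathbb ES(J_0)+x_N\sqrt N$. Then
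$$r(J_1)\le\mathbb ES(J_1)+(\delta-x_N+o(1))\sqrt N.$$

The first two inequalities hold with probability bounded away from zero, so $x_N$ is bounded. Pass to a subsequence with $x_N\to x$. The first and third inequalities then give
$$\mathbb P(X_0\le x+w,\ X_0+X_1\le\delta)\ \ge\ 1-\varepsilon\ =\ \mathbb P(X_0+X_1\le\delta).$$
This is impossible, because a nondegenerate Gaussian vector gives positive probability to $\{X_0>x+w,\ X_0+X_1<\delta\}$. ∎

## 7. Error exponent and minimum distance

**Proof of Theorem 4.** *Converse.* Generate each noise bit as follows. With conditional probability $2\Theta_i$, call the position *erased* and let $E_i$ be a fair coin. Otherwise let $E_i=0$. Positions are erased independently with probability $\theta=2\mathbb E\Theta>0$.

If $B>RN/8$, erasing all positions gives $\varepsilon^*\ge\theta^N/2$, which suffices. Otherwise choose $m=2^{n-j}$ in $[4B/R,8B/R)$.

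For the blocks $J=(a,b]$ of depth $j$, the conditional entropies $\mathsf H(U_J\mid U^a)$ are each at most $m$ and sum to at least $RN$. So at least a fraction $R/2$ of them are at least $Rm/2$. By Chebyshev's inequality, at most a fraction $R/4$ of the strings $s$ have Hamming weight above $j/2+\sqrt{j/R}$. Hence some block $J=J_s=(a,b]$ satisfies
$$\mathsf H(U_J\mid U^a)\ge Rm/2,\qquad \operatorname{wt}(s)\le j/2+\sqrt{j/R}.$$

The rows of $G$ indexed by $J$ are Kronecker products of row $s$ of $G_{2^j}$ with rows of $G_m$. They are therefore supported on a common set $\mathcal T$ of size
$$m2^{\operatorname{wt}(s)}\le C\sqrt{NB}\;2^{\sqrt{n/R}}.$$

Condition on all of $\mathcal T$ being erased. Given $\Theta$, the law of $E$ is then invariant under adding these rows. So $\xi_J$ is uniform and independent of $(\Theta,\xi^a)$. It follows that, given $U^a$, the list $\mathcal L_b$ is independent of $U_J$.

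If $p_e$ is the conditional failure probability, Fano's inequality for lists gives $Rm/2\le1+\log L+p_em$. Thus $p_e\ge R/4$, and $\varepsilon^*\ge(R/4)\theta^{|\mathcal T|}$.

*Achievability.* We use standard generalized concatenation. Fix $\beta<\frac12$. Let $m=2^{n-j}$ be the largest power of two not exceeding $\min\{B,N2^{-\sqrt n}\}$. Then $j\ge\sqrt n$ and $m=BN^{-o(1)}$.

By [18], a fraction $1-H-o(1)$ of the blocks of depth $j$ have $Z_s\le2^{-2^{\beta j}}$. Fix $R'$ with $R/(1-H)<R'<1$. By the Gilbert–Varshamov bound, there is $\delta>0$ such that every length $m$ has a linear code of rate at least $R'$ and distance at least $\delta m$. On the good blocks require $U_{J_s}G_m$ to lie in this code. Freeze all other blocks. For large $N$ the rate is at least $R$.

The decoder keeps all extensions inside a block, and keeps only the best one at the end of the block. Its width is at most $2^{m-1}\le L$. Each decision is maximum-likelihood decoding over $m$ uses of $W^s$, provided the earlier decisions are correct. The Bhattacharyya and union bounds give error at most $2^{j+m-\delta m2^{\beta j}}$.

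Since $m2^{\beta j}=N^\beta m^{1-\beta}\ge N^\beta\sqrt m$, and $\beta<\frac12$ is arbitrary, the claim follows. ∎

**Proof of Theorem 5.** *Lower bound.* Let $t=\lfloor\Delta/(2n)\rfloor$, and let $\omega_1,\dots,\omega_N$ be the elements of $\mathbb F_{2^n}$. On the codewords $x$ of the code from Section 5.4, impose the extended BCH checks $\sum_ix_i\omega_i^{\,l}=0$ for $0\le l<t$, as in [3].

This costs at most $nt\le\Delta/2$ bits and gives distance at least $t+1$. The error bound survives by Lemma 10. When the code is that of Section 5.1, it survives because the information set only shrinks.

*Upper bound.* Let $j$ be least with $Z(W)^{2^j}\le1/N$, so $2^j\le Cn$. Let $J=(a,N]$ be the last block of depth $j$. By (1), $\mathbb ES(J)\le1$.

By the Chebyshev and Markov inequalities, $S(0,a]\ge NH-C\sqrt N$ with probability above $2/3$. By (3), $S(0,a]\le f(0,a]+\log L+n$ with probability at least $1/3$. These events intersect, so $f(0,a]\ge NH-C\sqrt N$. Since $\Delta\ge c\sqrt N$, we get
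$$f(J)\le\Delta+C\sqrt N\le C\Delta.$$

The codewords with $U^a=0$ are $2^j$-fold repetitions of the words of a code of length $|J|$ and redundancy $f(J)$. The Singleton bound gives
$$d_{\min}\le2^j(f(J)+1)\le Cn\Delta.$$
If that shorter code is zero, the first inequality holds trivially, because $2^jf(J)=N$. ∎

## 8. Scope

The results are asymptotic and the constants are not optimized. They are consistent with the success of short PAC codes, since at $N=128$ practical values of $\log L$ are comparable to $\sqrt N$. They show that sustaining this performance at greater lengths requires lists exponential in $\sqrt N$.

The converses bound the width of causal search over Arıkan's transform. They are not lower bounds on the running time of other methods, such as belief propagation, Gaussian elimination on the erasure channel, or decoding with other kernels.

Our frozen sets are explicit functions of the synthetic channels, but the convolution is chosen at random. The correct power of $k+1$ in Theorem 1 remains open. We do not prove that the limit defining $\mu$ exists for every channel. Only part 3 of Corollary 2 assumes it.

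## References

1. E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, 2009.
2. I. Tal and A. Vardy, "List decoding of polar codes," *IEEE Trans. Inf. Theory*, 2015.
3. P. Trifonov and V. Miloslavskaya, "Polar subcodes," *IEEE J. Sel. Areas Commun.*, 2016.
4. E. Arıkan, "From sequential decoding to channel polarization and back again," arXiv:1908.09594.
5. J. You, S. Wu, A. Liu, Y. Deng and Q. Zhang, "Deterministic polar subcode design via exact low-weight spectrum characterization," arXiv:2611.32145.
6. T. Kann, S. Kudekar and M. R. Bloch, "An SCL-aware design of PAC codes," arXiv:2610.40512.
7. Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.
8. S. H. Hassani, K. Alishahi and R. Urbanke, "Finite-length scaling for polar codes," *IEEE Trans. Inf. Theory*, 2014; arXiv:1304.4778.
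9. H.-P. Wang, T.-C. Lin, A. Vardy and R. Gabrys, "Sub-4.7 scaling exponent of polar codes," *IEEE Trans. Inf. Theory*, 2023.
10. V. Guruswami, A. Riazanov and M. Ye, "Arıkan meets Shannon: Polar codes with near-optimal convergence to channel capacity," *STOC*, 2020.
11. M. Mondelli, S. H. Hassani and R. Urbanke, "Scaling exponent of list decoders with applications to polar codes," *IEEE Trans. Inf. Theory*, 2015; arXiv:1304.5220.
12. M. C. Coşkun and H. D. Pfister, "An information-theoretic perspective on successive cancellation list decoding and polar code design," *IEEE Trans. Inf. Theory*, 2022; arXiv:2103.16680.
13. K. Ivanov and R. Urbanke, "On the efficiency of polar-like decoding for symmetric codes," arXiv:2104.06084.
14. M. Moradi, "Application of guessing to sequential decoding of polarization-adjusted convolutional (PAC) codes," arXiv:2208.04010.
15. B. T. Bacinoglu, "The optimization of random tree codes for limited computational resources," arXiv:2501.12834.
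16. T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press, 2008, Chapter 4.
17. E. Arıkan, "An inequality on guessing and its application to sequential decoding," *IEEE Trans. Inf. Theory*, 1996.
18. E. Arıkan and E. Telatar, "On the rate of channel polarization," *ISIT*, 2009.
19. E. Arıkan, "Varentropy decreases under the polar transform," *IEEE Trans. Inf. Theory*, 2016.
20. S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, 1994.
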